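\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}

\title{\vspace{-0.7cm}Triangle-free pseudorandom graphs from $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Kopparty and Conlon have each constructed highly pseudorandom triangle-free graphs with $n$ vertices and density of order $n^{-1/3}$. We give an elementary construction, whose analysis consists of counting the points on a conic and applying the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Following Thomason~\cite{T87}, we call a graph $(p,\beta)$-jumbled when the number of edges $e(X)$ spanned by any set of vertices $X$ satisfies
\[\left|e(X) - p\binom{|X|}{2}\right| \le \beta |X|.\]
At the densities that concern us, the best one can hope for on $n$ vertices is $\beta = O(\sqrt{pn})$, as in a random graph. Explicit examples are usually obtained by computing eigenvalues and applying the expander mixing lemma. The survey~\cite{KS06} covers this background.

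A triangle-free graph with $\beta = O(\sqrt{pn})$ must have $p = O(n^{-1/3})$. Alon~\cite{A94} showed that this density is attained, using BCH codes and the Carlitz--Uchiyama bound for character sums. Conlon~\cite{C17} gave a randomised construction with $p = \Omega(n^{-1/3})$ and $\beta = O(\sqrt{pn}\log n)$ for an infinite sequence of $n$, using generalised quadrangles and the Hanson--Wright inequality. The simplest previous proof we know of is due to Kopparty~\cite{K} (see also~\cite[Section 1]{LMM}). He takes a large field of small characteristic and forms the Cayley graph generated by the vectors $(xy,xy^2,xy^3)$, where $y\neq 0$ and $x$ has absolute trace $\pm1$. A linear independence argument excludes triangles, and a separate calculation with additive characters gives the eigenvalues. In this note we prove the following.

\begin{theorem}\label{thm:main}
For every odd prime $q \equiv 2 \pmod 3$, there is an explicit triangle-free graph $G$ on $n = q^2(q-2)/3$ vertices which is $(p,\beta)$-jumbled with $p = 1/(q+1)$ and $\beta = q+1$. In particular, $p = \Omega(n^{-1/3})$ and $\beta = O(\sqrt{pn})$.
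\end{theorem}

There are infinitely many such primes, so this contains Conlon's theorem and removes its logarithmic factor. The bounds are not new, but the proof needs less than the earlier ones. Kopparty's argument is also short once Fourier analysis over finite fields and the mixing lemma are granted. Ours starts from arithmetic modulo a prime and uses no extension fields, characters, eigenvalues or randomness. A single count of common neighbours shows both that $G$ is triangle-free and that it is jumbled.

Here is the construction. Let $\Gamma$ be the group of $2\times2$ matrices over $\F_q$ with determinant $1$, and let $H$ be the graph on $\Gamma$ in which
\[x \text{ and } y \text{ are adjacent if } \det(x+y) = 1.\]
There are no loops, since $\det(2x) = 4 \ne 1$. We take $G$ to be the subgraph of $H$ induced by the matrices whose top left entry lies in $\{1,2,\dots,(q-2)/3\}$. In such a matrix the off-diagonal entries are arbitrary and determine the remaining entry, so $G$ has $q^2(q-2)/3$ vertices.

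If $xy$ is an edge of $H$, then $-x-y$ is visibly a common neighbour of $x$ and $y$. Lemma~\ref{lem:count} below shows that it is the only one. The three vertices of any triangle in $H$ therefore sum to zero. But the top left entries of three vertices of $G$ sum to an integer between $3$ and $q-2$, so $G$ is triangle-free.

It remains to prove the lemma and to deduce that $H$, and with it the induced subgraph $G$, is jumbled.

\section{Showing that $H$ is jumbled}

Since $3$ divides neither $q$ nor $q-1$, the polynomial $a^2+a+1$ has no root in $\F_q$. Equivalently, $-3$ is not a square.

For $x,y\in\Gamma$, write $\tau$ for the trace of $x^{-1}y$. Then $\det(x\pm y) = 2\pm\tau$, so $x$ and $y$ are adjacent exactly when $\tau=-1$. The neighbours of the identity $I$ are thus the matrices
\[z = \begin{pmatrix} a & a'\\ b & b'\end{pmatrix}\]
with $b'=-1-a$ and $a'b = -(a^2+a+1)$, and there is one of these for each pair $(a,b)$ with $b\ne0$. Left multiplication by an element of $\Gamma$ is an automorphism of $H$, so $H$ is regular of degree $q(q-1)$. As $|\Gamma| = q(q^2-1)$, this degree equals $p|\Gamma|$.

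By a \emph{direction} we mean one of the $q+1$ one-dimensional subspaces of $\F_q^2$. Let $N_{xy}$ be the number of common neighbours of $x$ and $y$, and let $L_{xy}$ be the number of directions $\ell$ with $x\ell = y\ell$.

\begin{lemma}\label{lem:count}
For distinct $x,y\in\Gamma$,
\[N_{xy}+L_{xy} = \begin{cases} 1 & \text{if } \tau\in\{-1,2\},\\ q+1 & \text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
Multiplying on the left by $x^{-1}$, we may assume that $x=I$. If $y=-I$, then $\tau=-2$, $N_{xy}=0$ and $L_{xy}=q+1$, as required. Otherwise $y$ is not scalar, and we may change to a basis of the form $v, yv$, in which
\[y = \begin{pmatrix}0&-1\\1&\tau\end{pmatrix}.\]
A matrix $z\in\Gamma$, written as above, has $\det(y+z) = 2+\tau a-a'+b$. The common neighbours are therefore found by putting $b'=-1-a$ and $a'=1+\tau a+b$ and solving $\det z=1$. This equation reads $F(a,b,1)=0$, where
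\[F(a,b,c) = a^2+b^2+c^2+\tau ab+bc+ca.\]
Moreover, $y$ sends $(a,b)$ to $(-b,a+\tau b)$, so it preserves the direction of $(a,b)$ exactly when $F(a,b,0)=0$. Hence $N_{xy}+L_{xy}$ is the number of points on the projective conic $F=0$.

In the coordinates $r=a+b+2c$, $s=a+b$ and $t=a-b$, we have
\[4F = r^2+(1+\tau)s^2+(2-\tau)t^2.\]
If $\tau\in\{-1,2\}$, this is $r^2+3t^2$ or $r^2+3s^2$, and there is exactly one point because $-3$ is not a square. Otherwise the conic is nonsingular and has $q+1$ points, for the usual reason. It has a point with $t=1$, since $r^2$ and $-(1+\tau)s^2-(2-\tau)$ each take $(q+1)/2$ values. The tangent at this point contains no further point of the conic, and each of the other $q$ lines through it contains exactly one.
\end{proof}

We now write the lemma in matrix form. Let $A$ be the adjacency matrix of $H$, so that $N=A^2$, and let $K_{xy}$ be the number of directions on which $x$ and $y$ agree pointwise. For $x\ne y$, the formula $\det(x-y)=2-\tau$ shows that $K_{xy}$ is $1$ if $\tau=2$ and $0$ otherwise. So $A_{xy}+K_{xy}$ is $1$ in the first case of the lemma and $0$ in the second, and every off-diagonal entry of $A^2+L+q(A+K)$ equals $q+1$. Every diagonal entry equals $q(q-1)+(q+1)+q(q+1)$. Writing $J$ for the all-ones matrix, we obtain
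\begin{equation}\label{eqn:identity}
A^2+qA+L+qK = (q+1)J+2q^2I.
\end{equation}

Both $L$ and $K$ are positive semidefinite. Indeed, each is a sum of $q+1$ matrices of equivalence relations on $\Gamma$, one for each direction, and the quadratic form of such a matrix is $\sum_C \big(\sum_{x\in C}f(x)\big)^2$, where $C$ runs over the equivalence classes.

Let $f:\Gamma\to\mathbb{R}$ be a unit vector with sum zero, and put $\mu=\langle f,Af\rangle$. Since $Jf=0$, the Cauchy--Schwarz inequality and~\eqref{eqn:identity} give
\[\mu^2+q\mu\le\|Af\|^2+q\mu\le 2q^2,\]
that is, $-2q\le\mu\le q$. By scaling, every $f$ with sum zero satisfies
\begin{equation}\label{eqn:form}
|\langle f,Af\rangle|\le 2q\|f\|^2.
\end{equation}

Finally, given $X\subseteq\Gamma$, take $f=1_X-|X|/|\Gamma|$. Then $\|f\|^2\le|X|$ and, as $H$ is regular of degree $p|\Gamma|$, we have $\langle f,Af\rangle=2e(X)-p|X|^2$. It follows from~\eqref{eqn:form} that
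\[\left|e(X)-p\binom{|X|}{2}\right|\le q|X|+\frac p2|X|\le(q+1)|X|,\]
which completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}

The graph $G$ is also regular. The neighbours of $x$ in $H$ are the matrices $xz$ with $z$ adjacent to $I$, and the top left entry of $xz$ is $x_{11}a+x_{12}b$. When $x_{11}\ne0$, this takes each value $q-1$ times as $(a,b)$ ranges over the pairs with $b\ne0$. So $G$ has degree $(q-1)(q-2)/3$. Applying~\eqref{eqn:form} to vectors supported on $V(G)$ shows that all its other eigenvalues are at most $2q$ in absolute value, and we recover the spectral form of Alon's theorem. Independent sets have at most $2q(q+1)$ vertices, so these graphs also give explicit examples for his Ramsey bound $r(3,t)=\Omega(t^{3/2})$.

The graph $H$ itself is classical. It is the Cayley graph of $\mathrm{SL}_2(\F_q)$ generated by the elements of order three, so~\eqref{eqn:form} could also be read off from the character table of that group. Identifying $x$ with $-x$ gives one of the finite non-Euclidean graphs whose spectra were studied by Bannai, Shimabukuro and Tanaka~\cite{BST04}. Vinh~\cite{V08} obtained triangle-free graphs of density about $n^{-1/2}$ from the two-dimensional members of such families, and noted that the higher-dimensional members contain triangles. What appears to be new here is that all the triangles of $H$ can be avoided by keeping a third of its vertices, and that the count which shows this also yields jumbledness.

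Several of the devices we use have precedents. Deducing jumbledness from codegrees goes back to Thomason~\cite{T87}. Avoiding cliques by passing to an induced subgraph of a graph defined by a quadratic form is the method of Alon and Krivelevich~\cite{AK97} and of Bishnoi, Ihringer and Pepe~\cite{BIP20}. Kopparty also uses a set with no three elements summing to zero, though to select edges rather than vertices. The positive semidefiniteness of unions of cliques is a standard tool. It is used, for instance, in the recent optimal $K_4$-free construction of Han, Ihringer and Van Maldeghem~\cite{HIV26}, which likewise requires $q\equiv2\pmod3$.

Alon's construction has an analogue avoiding any given odd cycle (see~\cite{KS06}). We do not know whether the same is true of ours.

\begin{thebibliography}{99}

\bibitem{A94} N. Alon, Explicit Ramsey graphs and orthonormal labelings, \emph{Electron. J. Combin.} \textbf{1} (1994), R12.

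\bibitem{AK97} N. Alon and M. Krivelevich, Constructive bounds for a Ramsey-type problem, \emph{Graphs Combin.} \textbf{13} (1997), 217--225.

\bibitem{BST04} E. Bannai, O. Shimabukuro and H. Tanaka, Finite analogues of non-Euclidean spaces and Ramanujan graphs, \emph{European J. Combin.} \textbf{25} (2004), 243--259.

\bibitem{BIP20} A. Bishnoi, F. Ihringer and V. Pepe, A construction for clique-free pseudorandom graphs, \emph{Combinatorica} \textbf{40} (2020), 307--314.

\bibitem{C17} D. Conlon, A sequence of triangle-free pseudorandom graphs, \emph{Combin. Probab. Comput.} \textbf{26} (2017), 195--200.

\bibitem{HIV26} J. Han, F. Ihringer and H. Van Maldeghem, Optimally pseudorandom $K_4$-free graphs, arXiv:2609.32461.

\bibitem{K} S. Kopparty, Cayley graphs, lecture notes, Rutgers University.

\bibitem{KS06} M. Krivelevich and B. Sudakov, Pseudo-random graphs, in \emph{More sets, graphs and numbers}, Bolyai Soc. Math. Stud. 15, Springer, 2006, 199--262.

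\bibitem{LMM} X. Liu, D. Mubayi and D. Munh\'a Correia, Tur\'an problems in pseudorandom graphs, arXiv:2209.12103.

\bibitem{T87} A. Thomason, Pseudo-random graphs, \emph{Ann. Discrete Math.} \textbf{33} (1987), 307--331.

\bibitem{V08} L. A. Vinh, Explicit Ramsey graphs and Erd\H{o}s distance problem over finite Euclidean and non-Euclidean spaces, arXiv:0711.3508.

\end{thebibliography}

\end{document}
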